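# A short proof that open and closed complexity detect aperiodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshina and Postic proved that, for an aperiodic word over a finite alphabet, the number of open factors of length $n$ tends to infinity, and the number of closed factors is unbounded on every syndetic set of lengths. We give a short proof of the full theorem that uses only the pigeonhole principle and König's lemma. We also show that no non-syndetic set of lengths has this property, which answers a question of theirs negatively.

## 1. Introduction

Let $x=x_0x_1x_2\cdots$ be an infinite word over a finite alphabet $A$, and write $x[i,j)=x_i\cdots x_{j-1}$. A word has *period* $p\ge1$ if any two of its letters at distance $p$ are equal. The word $x$ is *aperiodic* if no infinite suffix of it has a period.

An occurrence of a factor in a finite word $w$ is *internal* if it touches neither end of $w$. A *frontier* of $w$ is a nonempty proper prefix that is also a suffix and has no internal occurrence. A nonempty word is *closed* if it is a letter or has a frontier, and *open* otherwise [1]. Let $\mathrm{Cl}_x(n)$ and $\mathrm{Op}_x(n)$ count the distinct closed and open factors of $x$ of length $n$.

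A set $S$ of positive integers is *syndetic* if, for some $d$, it meets every interval of $d$ consecutive positive integers.

**Theorem 1** (Parshina and Postic [4, Theorems 1 and 1′]). *The following are equivalent.*

1. *$x$ is aperiodic.*
2. *$\liminf_{n\to\infty}\mathrm{Op}_x(n)=\infty$.*
3. *$\limsup_{n\to\infty}\mathrm{Cl}_x(n)=\infty$.*
4. *$\limsup_{n\in S}\mathrm{Cl}_x(n)=\infty$ for every syndetic set $S$.*

### Previous work

Theorem 1 refines the theorem of Morse and Hedlund [3] that aperiodic words have unbounded factor complexity. Parshina and Zamboni [5] computed both functions for Arnoux–Rauzy words, where $\mathrm{Cl}_x(n)\to\infty$. Results of Schaeffer and Shallit [6] give $\liminf \mathrm{Cl}_x(n)=0$ for the paperfolding word, so the limit superior in (3) cannot be replaced by a limit inferior.

The only earlier proof of Theorem 1 that I know is the original one, which is also the reference given in the recent paper [2].

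- Its open half uses the Morse–Hedlund bound and six auxiliary statements, and then compares two paths leaving a right special factor in a Rauzy graph.
- Its closed half shows that, in a counterexample, every recurrent factor is close to a special factor. Two recursive constructions exclude the uniformly recurrent case. It then bounds the periods of the periodic points in the orbit closure, constructs a point avoiding them, and passes to a uniformly recurrent point.

### What is new

The main simplification is in the closed half. We compare a word with one of its shifts and take a **longest recurring cluster of mismatches**. By maximality, the letters on both sides of this cluster are forced, and this immediately produces many closed factors. No special factors, recursive branching constructions or separate treatment of periodic and uniformly recurrent points are needed.

In the open half, we slide a single window along $x$, starting at a repeated factor. This starting point supplies a long frontier, whose length then cannot change. No Rauzy graphs, special factors or lower bounds on factor complexity are needed.

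Three local ideas come from [4] and are proved here in full:

- Leaving a long periodic stretch creates open factors (their Lemma 1; our Section 2, Case 1).
- Nearby closed windows have nearly equal frontier lengths, and a small nonzero difference forces a short period (their Proposition 1 and the proof of their Theorem 2; our Section 2, Case 2).
- A return to a factor with forced surroundings can be slid to give many closed factors (their Lemma 4; our Section 3, Step 3).

Sections 2 and 3 prove (1)⇒(2) and (1)⇒(4). The other implications are immediate: (4) implies (3), and a word $uvvv\cdots$ has at most $|u|+|v|$ factors of each length, so (2) and (3) each imply (1). Section 4, which is not needed for Theorem 1, shows that syndeticity is exactly the right hypothesis in (4).

## 2. Open factors: (1) implies (2)

We use one observation about frontiers.

> **(F)** If $w$ has a frontier $v$, then every prefix or suffix of $w$ that occurs internally in $w$ is shorter than $v$.

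Otherwise that prefix or suffix would contain $v$, and $v$ would occur internally.

Let $x$ be aperiodic and fix $k\ge1$. We show that $\mathrm{Op}_x(n)\ge k$ for all large $n$.

### Case 1: for some $p\le k$, there are arbitrarily long factors with period $p$

Let $n\ge4k$. Take a factor of length $n$ with period $p$ and extend it to the right until the period fails, as it must by aperiodicity. This gives a position $e$ such that $x[e-n,e)$ has period $p$ and $x_e\ne x_{e-p}$. Put
$$w_t=x[e+t-n,\;e+t)\qquad(1\le t\le k).$$
The longest prefix of $w_t$ with period $p$ has length $n-t$, so these $k$ words are distinct.

Suppose that $w_t$ has a frontier, of length $n-q$. Then $w_t$ has period $q$. Its prefix of length $n-t-p$ occurs again, internally, $p$ places later, so (F) gives $q<p+t$. Hence $p+q<3k\le n-t$, and the position $e-p-q$ lies within $w_t$. Using the periods $q,p,q$ in turn, we get
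$$x_e=x_{e-q}=x_{e-q-p}=x_{e-p},$$
a contradiction. So all $k$ words are open.

### Case 2: for some $M>k$, no factor of length at least $M$ has a period $p\le k$

Two occurrences of a word at distance $p$ span a factor with period $p$. Therefore:

> **(S)** Distinct occurrences in $x$ of a word of length at least $M$ start more than $k$ places apart.

By the pigeonhole principle, some word of length $M+2k$ occurs at two positions $a$ and $a+r$, with $r>0$. Let $n>r+M+2k$, and suppose that $\mathrm{Op}_x(n)<k$.

Consider the windows $W_i=x[i,i+n)$. Let $I$ be the set of $i\ge a$ for which $W_i$ is closed. For $i\in I$, let $b_i$ be the length of a frontier of $W_i$. By (S), any $k$ consecutive windows are distinct, so one of them is closed. Thus $I$ is infinite, its least element $i_0$ is less than $a+k$, and its successive elements differ by at most $k$.

The prefix of $W_{i_0}$ of length $M+k$ lies within $x[a,a+M+2k)$. It therefore occurs again, internally, $r$ places later. By (F), $b_{i_0}>M+k$.

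**Claim.** *If $i<j$ are successive elements of $I$ and $b_i>M+k$, then $b_j=b_i$.*

*Proof.* Put $t=j-i\le k$. Deleting the first $t$ letters of the frontier of $W_i$ leaves a prefix of $W_j$ that is also a suffix of $W_i$. The latter occurrence is internal in $W_j$, so (F) gives
$$b_j>b_i-t>M.$$
Symmetrically, deleting the last $t$ letters of the frontier of $W_j$ leaves a suffix of $W_i$ that is also a prefix of $W_j$. The latter occurrence is internal in $W_i$, so $b_i>b_j-t$. Hence $|b_i-b_j|<k$.

The block $x[j,j+M)$ lies within both $x[i,i+b_i)$ and $x[j,j+b_j)$. It therefore occurs again at $j+n-b_i$ and at $j+n-b_j$. These positions differ by less than $k$, so they coincide by (S). This proves the claim.

By induction, all the $b_i$ equal one number $b$, with $k<b<n$. So $x_h=x_{h+n-b}$ whenever $i\le h<i+b$ for some $i\in I$. These intervals cover every $h\ge i_0$, contradicting aperiodicity. ∎

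## 3. Closed factors: (1) implies (4)

Let $x$ be aperiodic and fix $k\ge1$. We find an $n_0\ge1$ such that
$$\mathrm{Cl}_x(n_0+r)>r\qquad\text{for all }0\le r\le k. \tag{$*$}$$
This suffices. If $S$ meets every interval of $d$ consecutive positive integers and $k\ge d$, then $n_0+r\in S$ for some $r$ with $k-d<r\le k$. As $k$ is arbitrary, $\mathrm{Cl}_x$ is unbounded on $S$.

Call a word of length $q+k$ with period $q$ a *$q$-repeat*.

### Step 1: choose a shift

*There are an integer $q\ge1$ and an infinite word $y$, all of whose factors are factors of $x$, such that:*

- **(a)** *every sufficiently long factor of $y$ contains a $q$-repeat;*
- **(b)** *$y_h\ne y_{h+q}$ for infinitely many $h$.*

Put $N=|A|^k$. Start with $y=x$ and try the values $q=N!,\,1,\,2,\dots,N$ in this order. If (a) holds, stop.

If (a) fails, then infinitely many factors of $y$ contain no $q$-repeat. Build an infinite word letter by letter so that each of its prefixes begins infinitely many of these factors (König's lemma). Replace $y$ by this word and go on to the next value. The replacement removes all $q$-repeats and introduces no new factors.

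We must stop at one of the listed values, because every infinite word contains a $q$-repeat for some $1\le q\le N$. Indeed, two of its first $N+1$ blocks of length $k$ are equal.

When we stop, either $y=x$ or $y$ contains no $N!$-repeat. In both cases no suffix of $y$ has period $N!$. Since $q$ divides $N!$, property (b) follows.

### Step 2: take a longest recurring cluster

Call a position $h$ a *mismatch* if $y_h\ne y_{h+q}$. Cut the increasing sequence of mismatches wherever two successive terms differ by more than $k$, and call the pieces *clusters*.

A $q$-repeat gives $k$ consecutive positions that are not mismatches, and no cluster can cross these. So the clusters have bounded diameter by (a), and there are infinitely many of them by (b).

Let $\ell$ be the largest diameter attained by infinitely many clusters, and put $m=\ell+q+1$. By the pigeonhole principle, some word $u$ of length $m$ occurs at the first position of infinitely many clusters of diameter $\ell$.

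Now consider *any* occurrence $u=y[i,i+m)$ that is *late*, meaning that $i\ge k$ and $i$ lies beyond the finitely many clusters of diameter greater than $\ell$. The mismatches among $i,\dots,i+\ell$ can be read off from $u$. So $i$ and $i+\ell$ are mismatches in the same cluster, and by maximality they are its first and last elements. Thus none of the $k$ positions before $i$, or the $k$ positions after $i+\ell$, is a mismatch:
$$y_h=y_{h+q}\quad(i-k\le h<i),\qquad\quad y_h=y_{h-q}\quad(i+m\le h<i+m+k).$$
Since $m>q$, these equations determine the $k$ letters on each side of $u$, one at a time, working outwards. Hence **the word $y[i-k,\,i+m+k)$ is the same for all late occurrences $i$ of $u$.**

### Step 3: slide

Let $i<j$ be consecutive late occurrences of $u$, and put $n_0=j-i+m$. Fix $0\le r\le k$ and consider the $r+1$ words
$$w_s=y[i-s,\;j+m+r-s)\qquad(0\le s\le r).$$
They are factors of $x$ of length $n_0+r$. By Step 2,
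$$y[i-s,\;i+m+r-s)=y[j-s,\;j+m+r-s).$$
This word is a proper prefix and a suffix of $w_s$. An internal occurrence of it would give an occurrence of $u$ starting strictly between $i$ and $j$. So it is a frontier, and $w_s$ is closed.

Finally, $i$ is the first mismatch at or after $i-s$, so the longest prefix of $w_s$ with period $q$ has length $s+q$. The words $w_s$ are therefore distinct. This proves $(*)$ and completes the proof of Theorem 1. ∎

## 4. Syndeticity cannot be weakened

Parshina and Postic ask whether (4) holds for every aperiodic word when $S$ is only *piecewise syndetic*, that is, has uniformly bounded gaps on arbitrarily long intervals [4, Question 2]. It fails for every set that is not syndetic. To my knowledge this has not been observed before.

**Theorem 2.** *If a set $S$ of positive integers is not syndetic, there is an aperiodic binary word $x$ with $\mathrm{Cl}_x(n)=2$ for all $n\in S$.*

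*Proof.* The complement of $S$ contains arbitrarily long intervals. So we can choose positive integers $a_1<a_2<\cdots$ successively such that
$$S\cap[a_j,\;a_j+2s_{j-1}]=\varnothing,\qquad\text{where } s_j=a_1+\dots+a_j,\quad s_0=0.$$
Let $x=0^{a_1}1^{a_2}0^{a_3}1^{a_4}\cdots$, and call the displayed blocks runs $1,2,3,\dots$. This word is aperiodic and has the closed factors $0^n$ and $1^n$ for every $n\ge1$. It remains to show that a closed factor $w$ containing both letters has $|w|\notin S$.

Fix an occurrence of $w$. It ends with the first $l$ letters of some run $j+1$, where $j,l\ge1$. Write these letters as $c^l$. A frontier of $w$ has length at least $l$. This is trivial for $l=1$, and otherwise follows from (F), because the suffix $c^{l-1}$ occurs internally.

The frontier thus ends in $c^l$, and its copy at the start of $w$ gives an earlier occurrence of $c^l$ in $w$. That occurrence must lie in a run numbered at most $j-1$. Hence $l\le s_{j-1}$, and $w$ contains the whole of run $j$. It follows that
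$$a_j\le|w|\le s_j+l\le a_j+2s_{j-1},$$
so $|w|\notin S$. ∎

The set of integers in $\bigcup_{j\ge1}[4^j,\,2\cdot4^j]$ is piecewise syndetic but not syndetic, so the answer to the question is no. Together, Theorems 1 and 2 show that $\mathrm{Cl}_x$ is unbounded on $S$ for every aperiodic word $x$ over a finite alphabet if and only if $S$ is syndetic.

## References

[1] G. Fici, *A classification of trapezoidal words*, WORDS 2011, EPTCS 63 (2011), 129–137.

[2] A. Maity and S. Puzynina, *Bounds on the closed-rich constant of infinite words*, arXiv:2605.19535 (2026).

[3] M. Morse and G. A. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938), 815–866.

[4] O. Parshina and M. Postic, *Open and closed complexity of infinite words*, arXiv:2005.06254 (2020).

[5] O. Parshina and L. Q. Zamboni, *Open and closed factors in Arnoux–Rauzy words*, Adv. in Appl. Math. 107 (2019), 22–31.

[6] L. Schaeffer and J. Shallit, *Closed, palindromic, rich, privileged, trapezoidal, and balanced words in automatic sequences*, Electron. J. Combin. 23 (2016); arXiv:1508.02074.
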